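# A short proof of the Perron–Frobenius theorem for multi-homogeneous maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Perron–Frobenius theorem of Gautier, Tudisco and Hein for order-preserving multi-homogeneous maps, and of its form for nonnegative tensors. Existence of eigenvectors and the formulas for the spectral radius come from applying Banach's fixed point theorem to the entrywise root $F(x)^{1/t}$ and letting $t\downarrow1$. Uniqueness comes from the set of coordinates where two eigenvectors touch. Convergence of the power method, with a linear rate, comes from a one-variable estimate.

## 1. Known results and what is new

Gautier, Tudisco and Hein [1] extended Perron–Frobenius theory to maps that are homogeneous in several blocks of variables. Their theorem is stated in parts: Theorems 2.1, 3.2, 3.3, 3.6, 4.1–4.4 and 5.1, and Proposition 5.2. Their Theorem 6.2 assembles these parts for tensors. We prove all of these results.

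The journal versions of [1] are [2, 3], and Gautier's thesis [4] treats products of cones. Like [1], we work on orthants. The one-block theory is due in large part to Nussbaum [5] and to Gaubert and Gunawardena [6]. See the book [7] for an account, and Lins [8] for later refinements.

The simplest proof of the full theorem known to me is that of [1, 2], which adapts the one-block theory result by result. In [1], four supporting statements (Theorems 2.5, 3.13 and 4.9, and Lemma 5.3) are left as adaptations of proofs in [7]. The following table shows what the present proof replaces.

| Conclusion | Proof in [1] | Proof here |
|---|---|---|
| Maximal eigenvector, Collatz–Wielandt and growth formulas | Equality of the Bonsall and cone spectral radii; Brouwer's theorem for perturbed maps; convergence of their spectral radii | One limit of eigenvectors of $F(x)^{1/t}$ |
| Positive eigenvector | Recursive estimates along paths; a boundary extension theorem for the dual condition | No edge leaves the support of that limit |
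| Strict maximality and uniqueness | Expansion of sums of iterates; a fixed point theorem using geodesics; Cesàro limits of matrix powers | No edge leaves a contact set |
| Power method | Całka's theorem and the theory of $\omega$-limit sets | Inequality (7) |

We import no result of nonlinear Perron–Frobenius theory. Brouwer's theorem appears only in the isolated part (h), where it is used as in [1].

The proof also gives slightly more than [1]:

- It treats every weight with $A^Tb\le b$ at once.
- Part (e) has a weaker hypothesis and a stronger conclusion than [1, Theorem 4.3].
- Part (g) gives a linear rate when $\rho(A)=1$, which [1, §5] leaves open. Such rates were known for one block [8, 9] and for particular tensor problems [10, 11].

**Credit for ideas.** The weighted metric and the estimates in Step 1 come from [1] and are reproved here. The one-block contraction principle is in Bushell [12]. Taking roots is the multiplicative form of the vanishing discount method, used for nonexpansive maps by Kohlberg and Neyman [13] and by Gaubert and Vigeral [14]. The inversion $1/F(1/x)$ is used in [1, 7]. Steps 3 and 4 adapt the discrete maximum principle and Doeblin's argument for Markov chains. What is new is that these elementary devices, combined as below, prove the whole theorem.

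## 2. Statement

**Notation.** Let $J=J_1\sqcup\dots\sqcup J_d$ be a finite set divided into nonempty blocks. Products, quotients, scalar powers and inequalities of vectors are entrywise, and $x>0$ means that every entry is positive. We identify $\alpha\in\mathbb R^d$ with the vector of $\mathbb R^J$ that equals $\alpha_i$ on $J_i$. Thus $\alpha x$ rescales $x$ block by block. For $\alpha>0$ and a $d\times d$ matrix $A$, put $\alpha^A=\exp(A\log\alpha)$.

Each $\mathbb R^{J_i}$ carries a norm that is monotone on nonnegative vectors. Write $\|x\|$, $M(x)$ and $m(x)$ for the vectors in $\mathbb R^d$ of block norms, block maxima and block minima. Let
$$S_+=\{x\ge0:\|x\|=\mathbf 1\},\qquad S_{++}=\{x\in S_+:x>0\}.$$

**The map.** Throughout, $F:\mathbb R^J_{\ge0}\to\mathbb R^J_{\ge0}$ is continuous and order-preserving, $F(\mathbf 1)>0$, and
$$F(\alpha x)=\alpha^AF(x)\qquad(\alpha\in\mathbb R^d_{>0},\ x\ge0).$$
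Monotonicity gives $\alpha^A\ge\mathbf 1$ whenever $\alpha\ge\mathbf 1$, so $A\ge0$. For $x>0$ we have $F(x)\ge m(x)^AF(\mathbf 1)>0$.

An *eigenpair* is a pair $(\lambda,u)\in\mathbb R^d_{\ge0}\times S_+$ with $F(u)=\lambda u$. Rescaling the blocks of $u$ preserves the form of this equation, so the normalisation loses nothing. The *power method* is the iteration
$$x^{(k+1)}=F(x^{(k)})/\|F(x^{(k)})\|,\qquad x^{(0)}\in S_{++}\text{ arbitrary}.$$

**Weights.** A *weight* is a vector $b\in\mathbb R^d_{>0}$ with $\sum_ib_i=1$ and $A^Tb\le b$. Given a weight, put
$$[\alpha]=\prod_i\alpha_i^{b_i},\qquad \mu(x,y)=\log\big[M(x/y)/m(x/y)\big]\quad(x,y>0).$$
The Collatz–Wielandt functions are
$$\overline c(x)=[M(F(x)/x)]\quad(x\in S_{++}),\qquad \underline c(y)=[m(F(y)/y)]\quad(y\in S_+).$$
In $\underline c(y)$, the minima run over the coordinates where $y$ is positive.

**Graphs.** Let $\mathbf 1_l(s)$ be the all-ones vector with its $l$-th entry replaced by $s$. Define two directed graphs on $J$:

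- $\Gamma_0$ has an edge $j\to l$ if $F_j(\mathbf 1_l(s))\to0$ as $s\downarrow0$.
- $\Gamma_\infty$ has an edge $j\to l$ if $F_j(\mathbf 1_l(s))\to\infty$ as $s\to\infty$.

The graph of a nonnegative matrix $L$ has an edge $j\to l$ if $L_{jl}>0$. A set of vertices is *closed* if no edge leaves it. A graph is *block-connected* if $J$ is the only closed set that meets every block. Every strongly connected graph is block-connected.

**Theorem.** *In (a)–(g), let $b$ be a weight.*

**(a) Contraction.** *If $A^Tb\le\kappa b$ with $\kappa<1$, then $F$ has exactly one eigenvector $u\in S_{++}$. Moreover $x^{(k)}\to u$, and*
$$\mu(x^{(k)},u)\le\frac{\kappa^k}{1-\kappa}\,\mu(x^{(1)},x^{(0)}).$$

**(b) Collatz–Wielandt formula.** *There is an eigenpair $(\lambda,u)$ with*
$$r:=[\lambda]=\max_{S_+}\underline c=\inf_{S_{++}}\overline c>0.$$
*Every eigenpair $(\theta,v)$ has $[\theta]\le r$. If $v>0$, then $[\theta]=\overline c(v)=r$. Along the power method,*
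$$\underline c(x^{(k)})\le\underline c(x^{(k+1)})\le r\le\overline c(x^{(k+1)})\le\overline c(x^{(k)}).$$

**(c) Growth formulas.** *Suppose $A^Tb=b$. Put $g_k(y)=[\,\|F^k(y)\|\,]$, where $F^k$ is the $k$-th iterate. For every $x>0$,*
$$r=\lim_k g_k(x)^{1/k}=\lim_k\Big(\sup_{S_+}g_k\Big)^{1/k}=\sup_y\,\limsup_k g_k(y)^{1/k},$$
*where $y$ ranges over the nonnegative vectors with no zero block.*

**(d) Positivity.** *If $\Gamma_0$ or $\Gamma_\infty$ is block-connected, then $F$ has a positive eigenvector.*

*In (e)–(g), let $(\lambda,u)$ be an eigenpair with $u>0$. Assume that $F$ is differentiable at $u$, and put $L=\operatorname{diag}(\lambda)^{-1}DF(u)$.*

**(e) Strict maximality.** *If the graph of $L$ is block-connected, then every eigenpair $(\theta,v)$ with $v\ne u$ has $[\theta]<r$. In particular, $u$ is the only eigenvector in $S_{++}$.*

**(f) Uniqueness.** *If $A$ is irreducible and $\rho(A)=1$, then $\rho(L)=1$. If also $\dim\ker(I-L)=1$, then $u$ is the only eigenvector in $S_{++}$.*

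**(g) Convergence.** *If $L^N>0$ for some $N\ge1$, then $x^{(k)}\to u$. More precisely, there is $\varepsilon\in(0,1)$, independent of $x^{(0)}$, such that $s_k=\mu(x^{(k)},u)$ satisfies*
$$s_k\le s_0\Big(1-\frac{\varepsilon}{\max(1,s_0)}\Big)^{\lfloor k/N\rfloor}.$$

**(h) Irreducible maps.** *Here no weight is assumed. Suppose that $F$ is irreducible, meaning that each $x\in S_+$ satisfies $(\mathrm{id}+F)^k(x)>0$ for some $k$. Then every eigenvector is positive. If also $F(x)$ has no zero block for any $x\in S_+$, then a positive eigenvector exists.*

Section 4 matches these statements with those of [1].

## 3. Proof

### Step 1. Comparison and contraction

For $x,y>0$, applying $F$ to $m(y/x)x\le y\le M(y/x)x$ gives
$$m(y/x)^A\le F(y)/F(x)\le M(y/x)^A.\tag{1}$$
Since $\log[\alpha^A]=\langle A^Tb,\log\alpha\rangle$, we have
$$[\alpha^A]\le[\alpha]\ \text{ if }\alpha\ge\mathbf 1,\qquad[\alpha^A]\ge[\alpha]\ \text{ if }0<\alpha\le\mathbf 1.\tag{2}$$
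The same identity and (1) show that
$$A^Tb\le\kappa b\quad\Longrightarrow\quad\mu(F(x),F(y))\le\kappa\,\mu(x,y).\tag{3}$$

**Proof of (a).** The function $z\mapsto\langle b,M(z)-m(z)\rangle$ is a norm on the quotient space $\mathbb R^J/\mathbb R^d$. The map $x\mapsto\log x$ is an isometry of $(S_{++},\mu)$ onto this space, so $(S_{++},\mu)$ is complete. By (3), the map $x\mapsto F(x)/\|F(x)\|$ is a $\kappa$-contraction. Banach's theorem gives the unique fixed point and the estimate.

Monotonicity of the norms gives $m(y/x)\le\mathbf 1\le M(y/x)$ for $x,y\in S_{++}$. Hence convergence in $\mu$ implies entrywise convergence. ∎

**Lemma 1.** *If $x\in S_{++}$ and $y\in S_+$, then $\underline c(y)\le\overline c(x)$. If moreover $(\lambda,x)$ and $(\theta,y)$ are eigenpairs with $[\theta]=[\lambda]$, then $\alpha=M(y/x)$ satisfies $\theta\alpha=\alpha^A\lambda$.*

*Proof.* Put $\lambda=M(F(x)/x)$ and $\theta=m(F(y)/y)$. For eigenvectors, these are the eigenvalues. From $y\le\alpha x$ we get $\alpha\ge\mathbf 1$ and
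$$\theta y\le F(y)\le\alpha^AF(x)\le\alpha^A\lambda x.$$
Dividing by $x$ and taking block maxima gives $\theta\alpha\le\alpha^A\lambda$. By (2),
$$[\theta\alpha]\le[\alpha^A\lambda]\le[\alpha\lambda],$$
so $[\theta]\le[\lambda]$. If equality holds, then $\theta\alpha=\alpha^A\lambda$, because $b>0$ and $\alpha^A\lambda>0$. ∎

### Step 2. Taking roots

**Lemma 2.** *There are $u\in S_+$, $\lambda\in\mathbb R^d_{>0}$ and points $x_t\in S_{++}$ such that, along a sequence $t\downarrow1$,*
$$x_t\to u,\qquad F(x_t)\to\lambda u,\qquad\limsup\overline c(x_t)\le[\lambda].$$

*Proof.* For $t>1$, the map $x\mapsto F(x)^{1/t}$ has homogeneity matrix $A/t$. By (a) with $\kappa=1/t$, there are $x_t\in S_{++}$ and $\lambda_t\in\mathbb R^d_{>0}$ with
$$F(x_t)=\lambda_t\,(x_t)^t.$$
Choose a constant $C$ that bounds all entries on the compact set $S_+$. Along a sequence $t\downarrow1$ we have $x_t\to u\in S_+$, and hence $(x_t)^t\to u$. Along this sequence, $\lambda_t\le\|F(C\mathbf 1)\|/\|(x_t)^t\|$ is bounded. So we may assume $\lambda_t\to\lambda$, and then $F(x_t)\to\lambda u$.

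Fix any $z\in S_{++}$. Lemma 1 and the identity $F(x_t)/x_t=\lambda_t(x_t)^{t-1}$ give
$$0<\underline c(z)\le\overline c(x_t)\le C^{t-1}[\lambda_t]\longrightarrow[\lambda].$$
This proves the last assertion and shows that $\lambda>0$. ∎

**Proof of (b).** Take $(\lambda,u)$ from Lemma 2. By continuity, $F(u)=\lambda u$. The two lemmas give
$$[\lambda]=\underline c(u)\le\sup\underline c\le\inf\overline c\le[\lambda],$$
which is the formula. Any eigenpair $(\theta,v)$ has $[\theta]=\underline c(v)\le r$. If $v>0$, then also $[\theta]=\overline c(v)\ge r$.

For the power method, write $x=x^{(k)}$, $y=x^{(k+1)}$ and $F(x)=\eta y$, where $\eta=\|F(x)\|$. By (1),
$$\eta\,m(y/x)^A\le F(y)/y\le\eta\,M(y/x)^A.$$
Since $m(y/x)\le\mathbf 1\le M(y/x)$, (2) gives
$$\underline c(y)\ge[\eta\,m(y/x)]=\underline c(x),\qquad\overline c(y)\le[\eta\,M(y/x)]=\overline c(x).\qquad∎$$

**Proof of (c).** Each $g_k$ is order-preserving, $g_{k+1}=g_k\circ F$, and $g_0=1$ on $S_+$. Since $A^Tb=b$, we also have $g_k(\alpha y)=[\alpha]g_k(y)$. With $u$ as in (b), induction gives
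$$g_k(u)=r^k,\qquad g_k(z)\le\overline c(z)^k\quad(z\in S_{++}).$$
Any bounded set $Y$ of nonnegative vectors lies below a constant multiple of $z$. Therefore
$$\limsup_k\Big(\sup_Yg_k\Big)^{1/k}\le\inf\overline c=r.$$
This gives all three upper bounds. The lower bounds follow from $g_k(u)=r^k$, since $u\in S_+$ and every $x>0$ lies above a positive multiple of $u$. ∎

**Proof of (d).** We claim that the support of the vector $u$ in Lemma 2 is closed in $\Gamma_0$. Suppose $j\to l$ and $u_l=0$. Then $x_t\le C\,\mathbf 1_l(s_t)$, where $s_t=(x_t)_l/C\to0$. Hence
$$F_j(x_t)\le\text{const}\cdot F_j(\mathbf 1_l(s_t))\to0.$$
Thus $(\lambda u)_j=0$, so $u_j=0$. This proves the claim.

The support of $u$ meets every block. If $\Gamma_0$ is block-connected, it follows that $u>0$. Then (1) gives $F(u)=\lim F(x_t)=\lambda u$.

This argument, including the proofs of (a) and Lemma 2, evaluates $F$ only at positive vectors. So it also applies to
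$$F^*(x)=1/F(1/x)\qquad(x>0).$$
This map is order-preserving and has homogeneity matrix $A$. Its graph $\Gamma_0$ is the graph $\Gamma_\infty$ of $F$. If that graph is block-connected, then $F^*$ has a positive eigenvector $u^*$. After normalisation, $1/u^*$ is a positive eigenvector of $F$. ∎

### Step 3. Contact sets

Now let $(\lambda,u)$ and $L$ be as in (e)–(g). Monotonicity gives $L\ge0$, and (b) gives $[\lambda]=r$.

**Lemma 3.** *Suppose $F(w)=\lambda w$, and either $0\le w\le u$ or $w\ge u$. Then the contact set $E(w)=\{j:w_j=u_j\}$ is closed in the graph of $L$.*

*Proof.* If $j\in E(w)$, then $F_j(w)=F_j(u)$. By monotonicity, $F_j$ is constant on the box with corners $w$ and $u$. If $l\notin E(w)$, this box contains a nontrivial segment from $u$ parallel to the $l$-th axis. Hence $\partial_lF_j(u)=0$. ∎

**Proof of (e).** Let $(\theta,v)$ be an eigenpair with $[\theta]=r$. Put $\alpha=M(v/u)$ and $w=v/\alpha$. The definition of $\alpha$ and the equality case of Lemma 1 give
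$$w\le u,\qquad E(w)\text{ meets every block},\qquad F(w)=\alpha^{-A}\theta v=\lambda w.\tag{4}$$
By Lemma 3 and block-connectedness, $E(w)=J$. So $v=\alpha u$, and the normalisation gives $v=u$. ∎

*The matrix case.* We need two classical facts about nonnegative matrices. Both follow from what we have proved.

1. If a nonnegative matrix has a positive eigenvector, the corresponding eigenvalue is its spectral radius. Indeed, the matrix is diagonally similar to that eigenvalue times a stochastic matrix.
2. A nonzero irreducible matrix $B\ge0$ has a positive eigenvector, unique up to scale. This is (d) and (e) for $d=1$ and $F(x)=Bx$.

**Proof of (f).** For $a\in\mathbb R^d$, differentiate $F(e^{sa}u)=e^{sAa}\lambda u$ at $s=0$. This gives
$$L(au)=(Aa)u.\tag{5}$$
Taking for $a$ the $h$-th unit vector, we find that
$$\text{a vertex }j\in J_i\text{ has an edge into }J_h\text{ in the graph of }L\iff A_{ih}>0.\tag{6}$$
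Since $A$ is irreducible, every nonempty closed set therefore meets every block.

Choose $a>0$ with $Aa=a$. By (5), $L$ fixes the positive vector $au$, so $\rho(L)=1$.

If $E$ is nonempty and closed, the submatrix $L_{EE}$ fixes the restriction of $au$ to $E$. So $L_{EE}$ also has a nonzero left fixed vector. Extended by zero, this is a left fixed vector of $L$, because $E$ is closed. Disjoint closed sets would give independent left fixed vectors. Hence, when $\dim\ker(I-L)=1$, any two nonempty closed sets intersect.

Now let $(\theta,v)$ be an eigenpair with $v>0$. By (b), $[\theta]=r$, so (4) holds. Put $\alpha'=M(u/v)$ and $w'=\alpha'v\ge u$. Lemma 1, with $u$ and $v$ exchanged, gives
$$F(w')=(\alpha')^A\theta v=\lambda w'.$$
By Lemma 3, the nonempty sets $E(w)$ and $E(w')$ are closed. Their intersection is then nonempty and closed, so it meets every block.

Thus $w$ and $w'$ are block rescalings of $v$ that agree somewhere in each block, which forces $w=w'$. Since $w\le u\le w'$, we get $w=u$, and hence $v=u$. ∎

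### Step 4. Convergence

**Proof of (g).** Let $G$ be the $N$-th iterate of the map $y\mapsto F(uy)/F(u)$. It is order-preserving, has homogeneity matrix $A^N$, and fixes $\mathbf 1$. By the chain rule,
$$DG(\mathbf 1)=\operatorname{diag}(u)^{-1}L^N\operatorname{diag}(u)>0.$$
Each of the finitely many functions $s\mapsto\log G_j(\mathbf 1_l(e^s))$ is nondecreasing, vanishes at $0$, and has positive derivative there. So there is $\varepsilon\in(0,1)$ such that all of them are at least $\varepsilon\min(s,1)$ for every $s\ge0$.

Let $y>0$ and $s=\mu(y,\mathbf 1)$. We claim that
$$\mu(G(y),\mathbf 1)\le s-\varepsilon\min(s,1).\tag{7}$$
Rescaling the blocks of $y$ changes neither side, so assume $m(y)=\mathbf 1$. Then $[M(y)]=e^s$, so some entry $y_l$ is at least $e^s$. Hence $\mathbf 1_l(e^s)\le y\le M(y)$. Applying $G$ gives
$$e^{\varepsilon\min(s,1)}\mathbf 1\le G(y)\le M(y)^{A^N}.$$
By (2), $[M(y)^{A^N}]\le e^s$, and (7) follows.

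By (3), the sequence $s_k$ is nonincreasing. Also, $x^{(k+N)}/u$ is a block rescaling of $G(x^{(k)}/u)$. Thus (7) gives
$$s_{k+N}\le s_k-\varepsilon\min(s_k,1)\le\Big(1-\frac{\varepsilon}{\max(1,s_0)}\Big)s_k.\qquad∎$$

### Step 5. Irreducible maps

**Proof of (h).** If $F(u)=\lambda u$, then $\mathrm{id}+F$ maps $\alpha u$ to $(\alpha+\alpha^A\lambda)u$. So all iterates of $u$ under $\mathrm{id}+F$ have the same support as $u$. Irreducibility forces $u>0$.

Under the additional hypothesis, dividing each block of $F(x)$ by its sum defines a continuous self-map of a product of simplices. Brouwer's theorem gives a fixed point, which after normalisation is an eigenvector. ∎

This completes the proof of the theorem.

## 4. Recovering the statements of [1]

**Weights exist wherever they are needed.**

- If $\rho(A)<\kappa<1$, then $b=\sum_{k\ge0}(A^T/\kappa)^k\mathbf 1$ is positive and satisfies $A^Tb\le\kappa b$. It can be normalised to have sum $1$.
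- If $A^T$ has a positive eigenvector $b$, then $A^Tb=\rho(A)b$. This gives a weight when $\rho(A)\le1$, and allows $\kappa=\rho(A)$ in (a) when $\rho(A)<1$.
- Such an eigenvector exists when $A$ is irreducible. By (6), whose proof uses no weight, $A$ is irreducible whenever $DF(u)$ is. This supplies the weight for [1, Theorems 4.4 and 5.1].

**The graph hypotheses are covered.** Theorem 3.6 of [1] assumes that, for every choice of one vertex in each block, every vertex can be reached from a chosen one. This implies block-connectedness, since a closed set contains everything reachable from it. Theorem 4.3 of [1] assumes that, in the graph of $L$, every vertex of some one block reaches every vertex. This also implies block-connectedness.

| Result in [1] | Part of the theorem |
|---|---|
| Theorem 2.1 | (a) |
| Theorem 3.2 | (h) |
| Theorem 3.3 | (b), (c), (h) |
| Theorem 3.6 | (d) |
| Theorems 4.1 and 4.2 | (a), (b) |
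| Theorem 4.3 | (e) |
| Theorem 4.4 | (f) |
| Theorem 5.1 | (e), (g) |
| Proposition 5.2 | (b) |

The remaining clauses of these results follow from (b). If $y\in S_+$, $\theta\ge0$ and $\theta y\le F(y)$, then $[\theta]\le\underline c(y)\le r$. The midpoint of $\underline c(x^{(k)})$ and $\overline c(x^{(k)})$ differs from $r$ by at most half their gap, which is the stopping criterion. (In [1, Proposition 5.2] this midpoint is misprinted with a minus sign.)

If $x^{(k)}$ converges to a positive eigenvector, then both bounds converge to $r$, by continuity. The corresponding clause of [1, Theorem 6.2] must be read with a positive limit, as the matrix $\operatorname{diag}(2,1)$ shows.

## 5. Nonnegative tensors

Let $\tau$ be a multilinear form with nonnegative coefficients and at least two vector arguments. Divide the arguments into $d$ groups of sizes $\nu_1,\dots,\nu_d\ge1$, with those of group $i$ lying in $\mathbb R^{J_i}$.

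For $x\in\mathbb R^J$, substitute the $i$-th block of $x$ for every argument of group $i$, and write $\tau(x)$ for the resulting value. Define $T(x)\in\mathbb R^J$ by letting its $i$-th block be the gradient of the form at this point with respect to the first argument of group $i$. Assume $T(\mathbf 1)>0$.

Fix $p\in(1,\infty)^d$ and give block $i$ the $\ell^{p_i}$ norm. A *tensor eigenpair* is a pair $(\sigma,x)\in\mathbb R\times\mathbb R^J$ with
$$\|x\|=\mathbf 1,\qquad T(x)=\sigma\operatorname{sign}(x)\,|x|^{p-1},$$
where the exponent on block $i$ is $p_i-1$. Let $r_T$ be the supremum of $|\sigma|$ over all tensor eigenpairs.

The map $R(x)=T(x)^{1/(p-1)}$, for $x\ge0$, satisfies our standing assumptions with
$$A_{ih}=\frac{\nu_h-\delta_{ih}}{p_i-1}.$$
This is the matrix given in [3]; the formula in [1] has a transposition misprint. The matrix is nonzero and irreducible, so $A^T$ has a unique positive eigenvector $b$ with sum $1$. Put $\beta=\sum_ib_i/(p_i-1)$. The exponent called $\gamma-1$ in [1] is $1/\beta$.

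**Corollary** ([1, Theorem 6.2]). *The nonnegative tensor eigenvectors are exactly the eigenvectors of $R$. If $R$ is irreducible, they are all positive. If $\rho(A)\le1$, the following also hold.*

1. *We have $r_T=r^{1/\beta}$, and $r_T$ has a nonnegative eigenvector. Every positive eigenvector has eigenvalue $r_T$.*
2. *The Collatz–Wielandt formula and bounds in (b), raised to the power $1/\beta$, hold for $r_T$. So do the formulas in (c) when $\rho(A)=1$.*
3. *If $\rho(A)<1$, there is exactly one positive eigenvector. The power method converges to it, with the bound in (a) for $\kappa=\rho(A)$.*
4. *If $DR(\mathbf 1)$ is irreducible, there is exactly one positive eigenvector, and every other nonnegative eigenvector has eigenvalue less than $r_T$. If $DR(\mathbf 1)$ is primitive, the power method converges to the positive eigenvector at a linear rate.*

*Proof.* Let $R(x)=\lambda x$ with $x\in S_+$. Then $T(x)=(\lambda x)^{p-1}$. Pairing the $i$-th block with that of $x$ gives $\tau(x)=\lambda_i^{p_i-1}$ for every $i$. So $x$ is a tensor eigenvector with eigenvalue $\sigma=\tau(x)$, and $[\lambda]=\sigma^\beta$. The converse follows by taking roots. The assertion about irreducible $R$ is now (h).

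Suppose $\rho(A)\le1$, so that $b$ is a weight. For any tensor eigenpair, the inequality $|T(x)|\le T(|x|)$ gives
$$|\sigma|^{1/(p-1)}|x|\le R(|x|).$$
Hence $|\sigma|^\beta\le\underline c(|x|)\le r$. The eigenvector in (b) attains equality, so $r_T^\beta=r$. Statements 1–3 now follow from (a)–(c).

Finally, each $T_j$ is a nonzero polynomial with nonnegative coefficients. So $j\to l$ is an edge of $\Gamma_\infty$ exactly when $x_l$ occurs in $T_j$. The same description gives the graph of $DR(x)$ at every $x>0$. Statement 4 therefore follows from (d), (e) and (g). ∎

## References

1. A. Gautier, F. Tudisco, M. Hein, *The Perron–Frobenius theorem for multi-homogeneous maps*, arXiv:1702.03230 (2017).
2. A. Gautier, F. Tudisco, M. Hein, *The Perron–Frobenius theorem for multi-homogeneous mappings*, SIAM J. Matrix Anal. Appl. 40 (2019); arXiv:1801.05034.
3. A. Gautier, F. Tudisco, M. Hein, *A unifying Perron–Frobenius theorem for nonnegative tensors via multi-homogeneous maps*, SIAM J. Matrix Anal. Appl. 40 (2019); arXiv:1801.04215. See also *Nonlinear Perron–Frobenius theorems for nonnegative tensors*, SIAM Review 65 (2023).
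4. A. Gautier, *Perron–Frobenius theorem for multi-homogeneous mappings with applications to nonnegative tensors*, dissertation, Saarland University, 2019.
5. R. D. Nussbaum, *Hilbert's projective metric and iterated nonlinear maps*, Mem. Amer. Math. Soc. 75 (1988), no. 391.
6. S. Gaubert, J. Gunawardena, *The Perron–Frobenius theorem for homogeneous, monotone functions*, Trans. Amer. Math. Soc. 356 (2004), 4931–4950.
7. B. Lemmens, R. Nussbaum, *Nonlinear Perron–Frobenius Theory*, Cambridge University Press, 2012.
8. B. Lins, *A unified approach to nonlinear Perron–Frobenius theory*, arXiv:2111.01219; and *Convergence of iterates in nonlinear Perron–Frobenius theory*, arXiv:2207.14098.
9. M. Akian, S. Gaubert, R. Nussbaum, *Uniqueness of the fixed point of nonexpansive semidifferentiable maps*, arXiv:1201.1536.
10. S. Friedland, S. Gaubert, L. Han, *Perron–Frobenius theorem for nonnegative multilinear forms and extensions*, Linear Algebra Appl. 438 (2013), 738–749.
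11. S. Hu, Z.-H. Huang, L. Qi, *Finding the spectral radius of a nonnegative tensor*, arXiv:1111.2138.
12. P. J. Bushell, *Hilbert's metric and positive contraction mappings in a Banach space*, Arch. Rational Mech. Anal. 52 (1973).
13. E. Kohlberg, A. Neyman, *Asymptotic behavior of nonexpansive mappings in normed linear spaces*, Israel J. Math. 38 (1981).
14. S. Gaubert, G. Vigeral, *A maximin characterisation of the escape rate of non-expansive mappings in metrically convex spaces*, Math. Proc. Cambridge Philos. Soc. 152 (2012); arXiv:1012.4765.
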